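\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\su}{\mathfrak{su}}

\begin{document}

\title{The Realization Problem for Kirwan Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact connected Lie group. By Kirwan's theorem, the moment map
image of a compact connected Hamiltonian $K$-space meets the Weyl chamber in a
convex polytope. We show that being such a polytope is not a local property:
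if $K$ is simply connected of rank at least three, there is a tetrahedron
which is realized by a manifold near each of its vertices, but is not the
Kirwan polytope of any manifold or orbifold. For groups of semisimple rank
one, we determine all simple polytopes that are Kirwan polytopes of
orbifolds, with no restriction on the dimension of the reduced spaces.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a compact connected Lie group, with maximal torus $T$ and positive
Weyl chamber $\ft^*_+$. Let $(M,\omega)$ be a compact connected Hamiltonian
$K$-orbifold, with moment map $\Phi:M\to\fk^*$. The set
\begin{equation}\Delta(M)=\Phi(M)\cap\ft^*_+\end{equation}
is a convex polytope, called the Kirwan polytope of $M$. This is due to Atiyah
\cite{A} and Guillemin--Sternberg \cite{GS} for tori, to Kirwan \cite{Ki} in
general, and to \cite{LT,LMTW} for orbifolds. The polytope is rational, in the
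sense that it is defined by affine functions with rational linear parts. The
realization problem asks which rational polytopes $P\subset\ft^*_+$ arise in
this way.

If $P$ is simple and avoids the walls, it is realized by $K\times_T Y$, where
$Y$ is a toric orbifold with polytope $P$. The difficulty lies at the walls,
and is already present when there is only one of them. Suppose then that $K$
has semisimple rank one, with positive root $\alpha$ and Weyl reflection $s$.
Put $n(\mu)=\langle\mu,\alpha^\vee\rangle$, so that $\ft^*_+=\{n\ge0\}$. Every
affine function on $\ft^*$ can be written uniquely as
\begin{equation}f=b\,n-\ell,\qquad b\in\R,\quad \ell\circ s=\ell .\end{equation}
We call $b$ the slope of $f$. If $\alpha$ is parallel to the affine hull of $P$,
and a facet of $P$ is defined by the inequality $f\ge0$, the sign of $b$ depends
only on the facet. Our main result is the following.

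\begin{theorem}\label{main}
Let $K$ have semisimple rank one, let $P\subset\ft^*_+$ be a simple rational
polytope, and put $F=P\cap\{n=0\}$. Then $P$ is the Kirwan polytope of a compact
connected Hamiltonian $K$-orbifold if and only if one of the following holds.
\begin{itemize}
\item[(A)] $F$ is empty, or has codimension at most one in $P$.
\item[(B)] For every $p\in F$, we have $p+\epsilon\alpha\in P$ for small
$\epsilon>0$.
\item[(C)] The root $\alpha$ is parallel to $P$, and $F$ has codimension two.
The two facets containing $F$ are defined by $n-\ell\ge0$ and $n+\ell\ge0$, for
one and the same $s$-invariant function $\ell$. Every other facet meeting $F$
has slope $\le0$.
\end{itemize}
\end{theorem}

Thus for $K=U(2)$, the only rational polygons that do not occur are those that
touch the wall in a single vertex $p$, with $p+\epsilon\alpha\notin P$ for all
$\epsilon>0$. From dimension three on, a polytope can look like (B) at one
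vertex and like (C) at another. This has the following consequence.

\begin{corollary}\label{nonlocal}
Let $K$ be simply connected, of rank at least three. There is a rational
tetrahedron $P\subset\ft^*_+$ with the following properties.
\begin{enumerate}
\item For each vertex $v$ of $P$, there is a compact connected Hamiltonian
$K$-manifold whose Kirwan polytope agrees with $P$ near $v$.
\item No compact connected Hamiltonian $K$-manifold or $K$-orbifold has Kirwan
polytope $P$.
\end{enumerate}
\end{corollary}

The realization problem is well understood for multiplicity free spaces, whose
reduced spaces are points. For tori this is the work of Delzant \cite{D} and
Lerman--Tolman \cite{LT}, and for transversal moment maps that of Woodward
\cite{W1}. Knop \cite{Kn} proved that a polytope, together with a lattice,
comes from a multiplicity free manifold as soon as it does so locally. See
\cite{GVW} for the case of $U(2)$, and \cite{CPV} for projective spherical
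varieties. For general Hamiltonian spaces, the shape of $\Delta(M)$ near a point
was described in terms of local models by Brion \cite{B} in the projective
case, and by Sjamaar \cite{Sj} in the symplectic case. These results give local
necessary conditions. Corollary \ref{nonlocal} says that no local conditions
are sufficient, so that Knop's principle does not extend beyond the
multiplicity free case. Global conditions on moment polytopes also occur in the
work of Tolman \cite{T} and Woodward \cite{W2}, where they obstruct invariant
K\"ahler structures. The condition found here obstructs the symplectic space
itself.

The proof has two parts. We first classify the tangent cones of $\Delta(M)$ at
vertices on the wall. It turns out that if (A) and (B) fail, one facet and the
mirror image of another lie in the image of a single fixed point component of a
circle. Convexity of this image gives (C). For the converse, we apply Lerman's
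symplectic cutting \cite{Le}, in the multiple and nonabelian form of Woodward
\cite{W1} and Meinrenken \cite{Me}. That construction requires the cuts to be
perpendicular to the wall. We produce oblique facets by cutting in one more
dimension and projecting.

We do not solve the realization problem in full. Theorem \ref{main} does not
cover non-simple polytopes or higher semisimple rank, and it does not say which
of the polytopes listed are realized by manifolds.

\section{Local Models}

In this section we collect the facts about moment maps that will be needed.
The following results are proved in \cite{Sj} for manifolds, and in \cite{LMTW}
for orbifolds. Let $M$ be a connected Hamiltonian $K$-orbifold.

\begin{enumerate}
\item If $\Phi$ is proper, its fibers are connected.
\item (Cross-sections.) Let $\sigma$ be an open face of $\ft^*_+$, with
stabilizer $L$, and let $U$ be the union of the open faces whose closure
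contains $\sigma$. Then $Y=\Phi^{-1}(L\cdot U)$ is a Hamiltonian $L$-orbifold,
and $K\cdot Y\cong K\times_LY$ is open in $M$. Conversely, if $Y$ is a
Hamiltonian $L$-space with moment image in $L\cdot U$, then $K\times_LY$ is a
Hamiltonian $K$-space with the same Kirwan set. The cross-section for the
interior of $\ft^*_+$ is called the principal cross-section.
\item (Local cones.) Let $M$ be compact, and suppose that $p=\Phi(m)$ is fixed
by $K$. Let $\fh$ be the stabilizer algebra of $m$, and $V$ the symplectic
slice, a unitary $\fh$-module with quadratic moment map $\Phi_V$. A
neighborhood of $K\cdot m$ is a quotient of a neighborhood of $K\times\{0\}$ in
$K\times\fh^0\times V$, and
\begin{equation}\Phi(k,\eta,z)=p+k\cdot(\eta+\Phi_V(z)).\label{model}\end{equation}
The tangent cone of $\Delta(M)$ at $p$ consists of all elements of $\ft^*_+$ of
the form $k\cdot(\eta+\Phi_V(z))$.
\end{enumerate}

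From now on, until the proof of Corollary \ref{nonlocal}, $K$ has semisimple
rank one. Passing to a finite cover of $K$ does not change the set of Kirwan
polytopes of orbifolds, since we may divide by the kernel of the cover. We will
therefore assume that $K=SU(2)\times A$, with $A$ a torus. Points of
$\ft^*=\R\times\fa^*$ are written $(n,x)$, so that $\alpha=(2,0)$ and
$s(n,x)=(-n,x)$.

\begin{remark}\label{full}
Suppose that $\alpha$ is parallel to $P$. The elements of $\ft$ which are
constant on $P$ then form the Lie algebra of a subtorus of $A$. This subtorus
acts trivially on any $M$ with $\Delta(M)=P$. After translating by an element
of $\fa^*$ and dividing by the subtorus, we may assume that $P$ has full
dimension.
\end{remark}

For a unitary $\fk$-module $V$, put $C(V)=\Phi_V(V)\cap\ft^*_+$. Our sign
convention is that $\Phi_V(z)=|z|^2\mu$ for a vector $z$ of weight $\mu$. Let
$V(k,\psi)$ be the irreducible module with highest weight $(k,\psi)$. It has
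dimension $k+1$.

\begin{lemma}\label{linear}
\begin{enumerate}
\item The cone $C(V(k,\psi))$ is spanned by $(k,\psi)$ if $k\le1$, and by
$(k,\psi)$ and $(0,\psi)$ if $k\ge2$.
\item The cone $C(V_1\oplus V_2)$ consists of all $(n,x_1+x_2)$ with
$(n_i,x_i)\in C(V_i)$ and $|n_1-n_2|\le n\le n_1+n_2$.
\item The cone $C(V(1,\chi)\oplus V')$ is spanned by $(1,\chi)$, the points
$(n',x')$ of $C(V')$, and the corresponding points $(0,n'\chi+x')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cone $C(V)$ is convex, and lies in the cone spanned by the weights of $V$.
For $k\le1$, every nonzero vector of $V(k,\psi)$ is conjugate to a highest
weight vector. For $k\ge2$, the sum of a highest and a lowest weight vector of
length one has moment $(0,2\psi)$. This gives (1). Part (2) is the triangle
inequality in $\su(2)^*$. By (2), the points listed in (3) lie in the cone, and
a general point has the form $(n,a\chi+x')$ with $|a-n'|\le n\le a+n'$. If
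$n'=0$, it equals $a(1,\chi)+(0,x')$. Otherwise it equals
$$\frac{n+a-n'}{2}\,(1,\chi)+\frac{n+n'-a}{2n'}\,(n',x')
+\frac{a+n'-n}{2n'}\,(0,n'\chi+x'),$$
and all three coefficients are nonnegative.
\end{proof}

\begin{lemma}\label{fixed}
Let $v$ be a vertex of $\Delta(M)$ on the wall, with tangent cone $C$, and
suppose $\alpha\notin C$. Then every $m\in\Phi^{-1}(v)$ is fixed by $K$, and
$C=C(V)$ for the slice $V$ at $m$.
\end{lemma}

\begin{proof}
If the projection of $\fh$ to $\su(2)$ were not onto, $\fh^0$ would contain a
nonzero element of $\su(2)^*$, and (\ref{model}) would give $\alpha\in C$.
Hence the projection is onto, and $\fh\supset[\fh,\fh]=\su(2)$. It follows that
$\fh^0\subset\fa^*$ is a linear subspace of $C$. Since $v$ is a vertex,
$\fh^0=0$.
\end{proof}

\begin{example}\label{inward}
Every pointed rational cone $C\subset\ft^*_+$ with $\alpha\in C$ occurs as a
tangent cone for a compact manifold. Let $W$ be a $T$-module whose weights span
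the edges of $C$, and let $Y=\PP(W\oplus\C)$. Shift the moment map of $Y$ so that
$0\in W$ is mapped to $(R,0)$, with $R>0$. Let $\mathcal O$ be the coadjoint
orbit through $(R,0)$, and put
$$M=(K\times_TY)\times\mathcal O.$$
The point $([1,0],(-R,0))$ has moment $0$, stabilizer $T$ and slice $W$. By
(\ref{model}), the tangent cone of $\Delta(M)$ at $0$ is
$$\{(n,x)\,|\ n\ge y\mbox{ for some }(y,x)\in C\}=C+\R_{\ge0}\,\alpha=C.$$
\end{example}

\section{Tangent Cones at the Wall}

It remains to understand the cones $C(V)$. Their facets of positive slope are
very special. The index count in the next proof is the familiar one for facets
of moment polytopes, compare \cite{R}.

\begin{lemma}\label{facet}
Suppose that $C(V)$ has full dimension, and that $f=n-\ell\ge0$ defines a facet
of $C(V)$, with $\ell\ne0$. Then
$$V=V(1,\chi)\oplus V',\qquad \ell(\chi)=1,$$
and every irreducible summand $V(k,\psi)$ of $V'$ satisfies $\ell(\psi)\le-k$.
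\end{lemma}

\begin{proof}
Regard $f$ as an element $\gamma\in\ft$. Choose $z\in V$ with $\Phi_V(z)$ in the
relative interior of the facet. Since $\ell\neq0$, the point $z$ lies in the
principal cross-section $Y\subset V$. The function
$\langle\Phi_V,\gamma\rangle$ is nonnegative on $Y$ and vanishes at $z$. As $Y$
is symplectic and $T$-invariant, $\gamma$ fixes $z$.

Now $\langle\Phi_V,\gamma\rangle$ is the Hermitian form $\sum f(\mu)|z_\mu|^2$,
and $z$ lies in its kernel. The form is therefore nonnegative on $T_zY$, which
has real codimension two. Hence at most one weight of $V$, counted with
multiplicity, satisfies $f(\mu)<0$.

On the other hand, $\Phi_V(z)=\sum|z_\mu|^2\mu$ involves only weights with
$f(\mu)=0$. One of them has $n(\mu)>0$. Choose an irreducible summand
containing this weight. It also contains $\mu-\alpha$, where $f$ is negative.
If its dimension were at least three, it would contain $\mu-2\alpha$ as well,
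which is impossible. The summand is therefore $V(1,\chi)$, with $\mu=(1,\chi)$.
Finally, $f\ge0$ on the lowest weight $(-k,\psi)$ of every other summand.
\end{proof}

This leads to a complete answer to the local question, for cones which need not
be simplicial.

\begin{theorem}\label{cones}
Let $C\subset\ft^*_+$ be a pointed rational cone of full dimension, with apex
$0$. Then $C$ is the tangent cone at $0$ of the Kirwan polytope of a compact
orbifold if and only if either $\alpha\in C$, or the following holds:
\begin{itemize}
\item[(L)] For each facet $n-\ell\ge0$ of $C$ with $\ell\ne0$, there is exactly
one edge of $C$ on which $n+\ell$ is positive.
\end{itemize}
\end{theorem}

\begin{proof}
By Example \ref{inward}, we may assume $\alpha\notin C$. If $C$ occurs, then
$C=C(V)$ by Lemma \ref{fixed}. Given a facet as in (L), decompose $V$ as in
Lemma \ref{facet}. Then $n+\ell\le0$ on all weights of $V'$, and hence on
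$C(V')$. The same inequality holds on $C\cap\{n=0\}$. By Lemma
\ref{linear}(3), $C$ is spanned by these two sets and by $(1,\chi)$, where
$n+\ell=2$. This proves (L).

Conversely, assume (L). Let $(1,\chi_i)$ span the edges off the wall, and
$(0,\psi_j)$ the edges in the wall, and put
$$V=\bigoplus_iV(1,\chi_i)\oplus\bigoplus_jV(0,\psi_j).$$
Clearly $C\subset C(V)$. A facet inequality of slope $\le0$ holds on all
weights of $V$, and hence on $C(V)$. Consider a facet $n-\ell\ge0$ with
$\ell\ne0$, and let $(1,\chi_1)$ span the edge singled out by (L). Then
$\ell(\chi_1)\le1$, $\ell(\chi_i)\le-1$ for $i\ne1$, and $\ell(\psi_j)\le0$. If
$z_i$ is the component of $z\in V$ in $V(1,\chi_i)$, the triangle inequality
shows that
$$\ell\le|z_1|^2-\sum_{i\ne1}|z_i|^2\le n$$
at $\Phi_V(z)$. Thus $C(V)=C$. With the $\psi_j$ chosen rational, $V$ is a
representation of a finite cover of $K$. The quotient of $\PP(V\oplus\C)$ by the
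kernel of this cover is the required orbifold.
\end{proof}

\section{Cutting}

\subsection{Cuts perpendicular to the wall}
Let $S$ be a torus, and $N$ a connected Hamiltonian $K\times S$-manifold with
proper moment map. Let
$$\Psi:N\to\ft^*_+\times\mathfrak s^*$$
be the moment map followed by the projection to the Weyl chamber. We regard $n$,
and every other affine function on $\ft^*\times\mathfrak s^*$, as a function on
$N$ by means of $\Psi$. The function $n$ need not be smooth along $\{n=0\}$. On
$\{n>0\}$, it generates a circle action which commutes with $K\times S$.

Consider a finite list of equations $h=0$ and inequalities $h\ge0$, where the
$h$ are affine functions with rational linear parts. Suppose that they define
a compact set $D\subset N$. Call $h$ active at a point if it vanishes there. We
use symplectic cutting in the following form, see \cite{Le}, \cite{W1} and
\cite[Sections 5 and 6]{Me}.

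\begin{proposition}\label{cut}
Assume that
\begin{itemize}
\item[(i)] the functions which are active at some point of $D\cap\{n=0\}$ do not
involve the variable $n$, and
\item[(ii)] at each point of $D$, the active functions have linearly independent
differentials.
\end{itemize}
Then the cut space is a compact connected Hamiltonian $K\times S$-orbifold with
Kirwan polytope $\Psi(D)$.
\end{proposition}

Its Kirwan polytope for $K$ is the projection of $\Psi(D)$ to $\ft^*_+$. We
apply this to three spaces.

\begin{example}\label{models}
\begin{enumerate}
\item $N_A=\C^2\times T^*A$. The circle $S$ acts by scalars on $\C^2$, with
moment map $y=|z|^2$. The image of $\Psi$ is $\{y=n\ge0\}$.
\item $N_B=T^*SU(2)\times T^*A$. The maximal torus $S$ of $SU(2)$ acts freely
from the right, with moment map $y$. The image of $\Psi$ is $\{|y|\le n\}$.
\item $N_C=(\C^2\oplus\C^2)\times T^*A$. The two-torus $S$ acts by scalars on the
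two summands. We put $y=|z_1|^2+|z_2|^2$ and $w=|z_1|^2-|z_2|^2$. The image of
$\Psi$ is $\{|w|\le n\le y\}$.
\end{enumerate}
We refer to the inequalities $|y|\le n$ in (2) and $|w|\le n\le y$ in (3) as the
model inequalities. In both cases, a dimension count shows that the principal
cross-section is a toric manifold for $T\times S$. The stabilizer algebra of a
point in it is spanned by the normals of the active model inequalities. On
$\{n>0\}$, condition (ii) therefore says that the active functions, together
with the active model inequalities, have linearly independent linear parts.
\end{example}

\subsection{Oblique facets}
A facet $f(n,x)\ge0$ which meets the wall obliquely cannot be used in
Proposition \ref{cut}. We will replace it by $f(y,x)\ge0$.

\begin{proposition}\label{exist}
A simple rational polytope $P$ satisfying (A), (B) or (C) is the Kirwan polytope
of a compact connected Hamiltonian $K$-orbifold.
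\end{proposition}

\begin{proof}
Assume (A). If $P=F$, take a toric orbifold for $P$ with trivial action of
$SU(2)$. Otherwise, cut $N_A$ by the equations and facet inequalities of $P$,
omitting the facet $F$ and writing $y$ for $n$. Where $z\ne0$, the differentials
of $y$ and $x$ are independent, and (ii) holds because $P$ is simple. Where
$z=0$ we have $dy=0$. But there the active functions are linearly independent
modulo $y$, again because $P$ is simple. So (ii) holds everywhere.

In the remaining cases, we may assume that $P$ has full dimension (Remark
\ref{full}), and that $F$ is nonempty of codimension at least two. Let
$f_j\ge0$ be the facet inequalities of $P$, with slopes $b_j$.

In case (B), let $J$ be the set of facets meeting $F$. They have $b_j\ge0$. Let
$R$ be the set of all $(n,y,x)$ with
\begin{equation}|y|\le n,\qquad f_j(y,x)\ge0\ \ (j\in J),\qquad
f_k(n,x)\ge0\ \ (k\notin J).\label{RB}\end{equation}
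Since $n$ is a positive combination of the $f_j$ that vanish on $F$, we have
$y\ge0$ on $R$.

In case (C), let $J$ be the set of all facets with $b_j\le0$. We impose the
equation $w=\ell(x)$, and let $R$ be the set of all $(n,y,x)$ with
\begin{equation}|\ell(x)|\le n\le y,\qquad f_j(y,x)\ge0\ \ (j\in J),\qquad
f_k(n,x)\ge0.\label{RC}\end{equation}
Here $k$ runs over the facets outside $J$ which do not contain $F$.

In both cases the facets indexed by $k$ do not meet $F$, and
$$f_j(n,x)-f_j(y,x)=b_j(n-y)\ge0\qquad(j\in J)$$
on $R$. Hence $R$ projects into $P$, and its face $\{y=n\}$ projects onto $P$.
Moreover $R$ is compact. In case (C), this is because $P$ is bounded and so has
a facet of negative slope. We would like to cut $N_B$, respectively $N_C$, down
to $R$. Condition (i) is clear, and we turn to (ii).

Observe first that $(y,x)\in P$ whenever $(n,y,x)\in R$ and $n$ is small. In case
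(B), the point $(y,x)$ satisfies the inequalities in $J$ and is close to $F$. In
case (C), it satisfies those in $J$, and the others because $y\ge n$ and their
slopes are positive. Since $P$ is simple, we conclude:
\begin{equation}\mbox{for small $n$, the active functions $f_j(y,x)$ are linearly
independent.}\label{indep}\end{equation}

Consider now a point with $n=0$. In case (B), the differentials of $y$ and $x$
are independent, and (ii) follows from (\ref{indep}). In case (C) with $y>0$,
both $z_1$ and $z_2$ are nonzero. The differentials of $y$, $w$ and $x$ are then
independent, and (ii) follows in the same way. In case (C) with $y=0$, we have
$dy=dw=0$. We need $\ell$ and the active $f_j$ to be independent modulo $n$. This
holds because $n-\ell$, $n+\ell$ and the active $f_j$ define facets of $P$
through the point $(0,x)$.

Call a point of $R\cap\{n>0\}$ bad if the active inequalities in (\ref{RB}),
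respectively (\ref{RC}), are linearly dependent. No point with $y=n$ is bad:
modulo $y-n$, the other active inequalities define distinct facets of $P$
through $(n,x)$. No point with $y\ne n$ and $n$ small is bad either. Indeed,
besides the functions in (\ref{indep}) at most one inequality is active there,
and it involves $n$. The bad points therefore form a compact union of faces of
$R$, which is disjoint from $\{n=0\}$ and from $\{y=n\}$.

Truncate the bad faces by rational hyperplanes close to them, in order of
increasing dimension. This amounts to a stellar subdivision of their normal
cones. The resulting polytope $R'$ is simple on $\{n>0\}$, and it agrees with $R$
near $\{n=0\}\cup\{y=n\}$. In particular, $R'$ still projects onto $P$. Each model
inequality which is active somewhere on $R'\cap\{n>0\}$ is also active at a point
with $y=n>0$, and so defines a facet of $R'$. Cutting along the remaining facets
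of $R'$, and in case (C) reducing at $w=\ell(x)$, is thus permitted by
Proposition \ref{cut}.
\end{proof}

\begin{remark}
Cuts by means of a space of matrices, such as $\C^2\oplus\C^2$ in $N_C$, were
introduced by Weitsman \cite{We}, and were developed for general groups by
Martens and Thaddeus \cite{MT}.
\end{remark}

\section{The Global Obstruction}

\noindent{\bf Proof of Theorem \ref{main}:}
The conditions are sufficient by Proposition \ref{exist}. Suppose that
$P=\Delta(M)$, and that (A) and (B) fail. We have to prove (C).

The face $F$ is nonempty, of codimension at least two. If $\alpha$ pointed into
$P$ at all vertices of $F$, then (B) would hold by convexity. So there is a
vertex $v\in F$ whose tangent cone $C$ does not contain $\alpha$. We translate so
that $v=0$, and choose $m\in\Phi^{-1}(0)$. By Lemma \ref{fixed}, $m$ is a fixed
point and $C=C(V)$.

Call a summand $V(k,\psi)$ of $V$ essential if $k\ge1$. If $V$ had no essential
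summand, or just one with $k=1$, then $F$ would have codimension at most one. In
all other cases, Lemma \ref{linear} shows that $C$ contains two points which
differ by a nonzero multiple of $\alpha$. Thus $\alpha$ is parallel to $P$, and by
Remark \ref{full} we may assume that $P$ has full dimension.

We first determine $V$. The function $n$ is a positive combination of the facet
inequalities that vanish on $F$. One of them therefore has positive slope, and
can be written $n-\ell\ge0$. Here $\ell$ vanishes on $F$, and $\ell\ne0$ since $F$
is not a facet. By Lemma \ref{facet},
$$V=V(1,\chi_1)\oplus V',\qquad\ell(\chi_1)=1,$$
and $\ell(\psi)<0$ for every essential summand $V(k,\psi)$ of $V'$. Suppose that
$V'$ had two essential summands, or one with $k\ge2$. Lemma \ref{linear} would
then give a point of $C$ with $n=0$ and $\ell<0$, although $\ell$ vanishes on $F$.
Since $V'$ has at least one essential summand, it follows that
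\begin{equation}V=V(1,\chi_1)\oplus V(1,\chi_2)\oplus V_0,\end{equation}
where $SU(2)$ acts trivially on $V_0$. The point $(0,\chi_1+\chi_2)$ lies in $C$,
so that $\ell(\chi_2)=-1$. By Lemma \ref{linear}(3), $C$ is spanned by
$(1,\chi_1)$, $(1,\chi_2)$ and the tangent cone of $F$. Hence $F$ has codimension
two, and the facets containing it are
$$\Pi_1=P\cap\{n=\ell\},\qquad\Pi_2=P\cap\{n=-\ell\}.$$

Notice that $\Pi_1$ and $s\Pi_2$ lie in the same hyperplane. Let $\gamma\in\ft$
correspond to $n-\ell$, and let $Z$ be the component of the fixed point set of
$\gamma$ which contains $m$. It is a compact connected $T$-invariant symplectic
suborbifold. The centralizer of $\gamma$ is $T$, and so $\Phi(Z)\subset\ft^*$ by
equivariance. By the abelian convexity theorem, $\Phi(Z)$ is convex. We claim
that
\begin{equation}\Pi_1\cup s\Pi_2\subset\Phi(Z).\label{key}\end{equation}

Let $Z_i$ be the preimage under $\Phi$ of the relative interior of $\Pi_i$. It is
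connected, since $\Phi$ is proper with connected fibers. It lies in the
principal cross-section, on which $n\mp\ell$ attains its minimum along $Z_i$.
Hence $Z_1$ is fixed by $\gamma$, and $Z_2$ is fixed by the element $-s\gamma$
corresponding to $n+\ell$. If $\dot s\in SU(2)$ represents $s$, it follows that
$\dot sZ_2$ is fixed by $\gamma$ as well.

Because $C=C(V)$ and $\Phi_V$ is homogeneous, $m$ lies in the closure of both
$Z_1$ and $Z_2$. Since $\dot sm=m$, it also lies in the closure of $\dot sZ_2$.
Therefore $Z_1\cup\dot sZ_2\subset Z$, and (\ref{key}) follows.

Finally, let $f\ge0$ define another facet that meets $F$, and let $b$ be its
slope. This facet contains a vertex $v'$ of $F$. As $P$ is simple, exactly two
edges at $v'$ leave the wall. One lies in $\Pi_1$, the other in $\Pi_2$, and $f$
vanishes on both. Choose points $p_1,p_2$ on these edges with
$n(p_1)=n(p_2)=\epsilon>0$. By (\ref{key}) and convexity, the point
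$$q=\tfrac12(p_1+sp_2)=\tfrac12(p_1+p_2)-\tfrac{\epsilon}{2}\,\alpha$$
lies in $\Phi(M)$. It is on the wall, and thus belongs to $P$. We obtain
$0\le f(q)=-\epsilon b$, so that $b\le0$, q.e.d.
\medskip

\noindent{\bf Proof of Corollary \ref{nonlocal}:}
Let $K$ be simply connected of rank at least three. Fix a simple root $\alpha$,
and a point $p\in\ft^*_+$ which lies on the wall of $\alpha$ and on no other wall.
Its stabilizer $L$ has semisimple rank one. By the cross-section theorem, the
Kirwan polytopes for $K$ and for $L$ that lie in a small neighborhood of $p$ are
the same. This holds both for manifolds and for orbifolds.

The weights $e$ with $\langle e,\alpha^\vee\rangle=1$ form an affine lattice of
rank at least two. Choose two of them, $e_1$ and $e_2$, such that
$e_1,e_2,\alpha$ are linearly independent. Put $u=e_1+e_2-\alpha$, which is a
character of $L$. For small $\epsilon>0$, let $P$ be the tetrahedron with
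vertices
$$p,\qquad p+\epsilon u,\qquad p+4\epsilon e_1,\qquad p+4\epsilon e_2 .$$
In the coordinates $p+t_1e_1+t_2e_2+ru$, its facets are
\begin{equation}t_1\ge0,\qquad t_2\ge0,\qquad r\ge0,\qquad
4\epsilon-t_1-t_2-4r\ge0.\end{equation}
The face $F$ is the edge $t_1=t_2=0$, so (A) fails. All four facets meet $F$. The
derivatives of the four functions in the direction $\alpha=e_1+e_2-u$ are
$1,\,1,\,-1$ and $2$. The third facet thus violates (B), and the fourth violates
(C). By Theorem \ref{main}, $P$ is not a Kirwan polytope.

It remains to realize $P$ near its vertices. The tangent cone at $p$ is spanned
by $e_1,e_2,u$. Let $V$ be the sum of the irreducible $L$-modules with these
highest weights. By Lemma \ref{linear}(3), $C(V)$ is spanned by $e_1,e_2,u$ and
$e_1+e_2-\alpha=u$. We may therefore take $\PP(V\oplus\C)$. The tangent cone at
$p+\epsilon u$ contains $\alpha$, and is realized by the manifold of Example
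\ref{inward}, formed for the group $L$. In both cases, we scale down the
symplectic form, translate the moment map to the vertex, and induce from $L$ to
$K$. The other two vertices lie in the interior of $\ft^*_+$. For these we take
$K\times_T\PP(W\oplus\C)$, suitably scaled and translated, where the weights of $W$
span the edges at the vertex, q.e.d.

\begin{example}
The same argument applies to $K=SU(2)\times S^1\times S^1$, with
$e_{1},e_2=(1,\pm1,2)$ and $\epsilon=\frac14$. The lattice tetrahedron with
vertices
$$(0,0,0),\qquad(0,0,1),\qquad(1,1,2),\qquad(1,-1,2)$$
is a Kirwan polytope near each of its vertices, but not globally.
\end{example}

\end{document}
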